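# Sharp bounds for cancellation conditions in comparative probability and weighted voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraft, Pratt and Seidenberg showed in 1959 that if a comparative probability order on $n$ atoms is not induced by a probability measure, then at most $n+1$ of its comparisons already witness this. Fishburn asked for the optimal number $f(n)$ and conjectured that it is $n-1$. We prove that $f(n)=n+1$ for $n=11$ and for every $n\ge13$. For almost representable orders we prove that the optimal number is $n$ for every $n\ge7$. When comparisons are counted with repetitions, the optimal number is $n^{(1/2+o(1))n}$. The same asymptotic holds for the Taylor–Zwicker trade-robustness number of simple games, for which the previous lower bound was linear.

## 1. Introduction

### Comparative probability

A *comparative probability order* on $[n]$ is a strict linear order $\prec$ on the subsets of $[n]$ such that $\emptyset$ is least and
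$$X\prec Y\iff X\cup Z\prec Y\cup Z\qquad\text{whenever } Z\cap(X\cup Y)=\emptyset .$$
It is *representable* if some probability measure $p$ satisfies $p(X)<p(Y)$ whenever $X\prec Y$. It is *almost representable* if this holds with $\le$ in place of $<$.

Let $\chi_X$ be the incidence vector of $X$, and put $C(\prec)=\{\chi_Y-\chi_X: X\prec Y\}$. A *violation* is an identity
$$a_1y_1+\dots+a_ky_k=0$$
with $k\ge1$, distinct $y_i\in C(\prec)$, and positive integers $a_i$. Its *size* is $k$ and its *length* is $\sum a_i$. An order is representable if and only if it has no violation [KPS, Sc]. The cancellation conditions of order at most $k$ say that there is no violation of size at most $k$.

Define:

- $f(n)$ as the least $k$ such that every non-representable order on $[n]$ has a violation of size at most $k$;
- $g(n)$ in the same way, for almost representable orders only;
- $h(n)$ in the same way as $f(n)$, with length in place of size.

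**Previous results.** The bound $f(n)\le n+1$ goes back to [KPS] and follows from Carathéodory's theorem. Likewise $g(n)\le n$, because the vectors in any violation of an almost representable order lie in the hyperplane $p^\perp$.

Fishburn [F1, F2] proved $f(n)\ge n-1$ for $n\ge5$ and conjectured equality. Conder and Slinko [CS] confirmed this for $n=6$ but showed that $f(7)\ge7$. The bound $f(n)\ge n$ was then verified by Conder for $7\le n\le13$. Marshall [M] proved it for a class of primes that is not known to be infinite (see [GS]).

The general bounds were still quoted as $n-1\le f(n)\le n+1$ in 2026 [MP]. To my knowledge, $f(n)\ge n$ was not known for infinitely many $n$, and $f(n)=n+1$ was not known for any $n$.

**Theorem A.** *$f(n)=n+1$ for $n=11$ and for all $n\ge13$.*

**Theorem B.** *$g(n)=n$ for all $n\ge7$.*

This settles Fishburn's problem except for $n\in\{7,8,9,10,12\}$. For those five values we do not decide between $f(n)=n$ and $f(n)=n+1$. The range in Theorem B is best possible, since $f(6)=5$. Both proofs are explicit and use no computer calculation.

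### Weighted voting

A *simple game* on $[n]$ is a family of *winning* coalitions that is closed under supersets, contains $[n]$ and omits $\emptyset$. A *certificate of length $k$* consists of winning coalitions $X_1,\dots,X_k$ and losing coalitions $Y_1,\dots,Y_k$, with repetitions allowed, such that $\sum\chi_{X_i}=\sum\chi_{Y_i}$. A game is a weighted majority game if and only if it has no certificate [E, TZ1]. Let $t(n)$ be the maximum, over non-weighted games on $[n]$, of the length of a shortest certificate.

A game is *roughly weighted* if there are non-negative weights and a quota, not all zero, such that winning coalitions weigh at least the quota and losing coalitions at most the quota. This fails if and only if there is a *potent* certificate, meaning one that includes $[n]$ and $\emptyset$ [GS]. Let $t^*(n)$ be the corresponding maximum for potent certificates.

Taylor and Zwicker [TZ1, TZ2] proved $\lfloor\sqrt n\rfloor\le t(n)\le2^{2^n}$. Gvozdeva and Slinko [GS] obtained
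$$\lfloor (n-1)/2\rfloor\le t(n)\le(n+1)n^{n/2},\qquad 2n+3\le t^*(n)\le(n+1)n^{n/2}.$$
Kawana and Matsui [KM] improved both upper bounds by a factor $2^{\Theta(n)}$. I know of no earlier superlinear lower bound for $h$, $t$ or $t^*$.

**Theorem C.** *Each of $h(n)$, $t(n)$ and $t^*(n)$ equals $n^{(1/2+o(1))n}$.*

In the language of threshold logic, there are monotone non-threshold functions of $n$ variables that are $k$-asummable for $k=n^{(1/2-o(1))n}$.

### The method

Our approach is related to an idea of Studený and Kratochvíl [SK] on the cone of exact games. They study relations among incidence vectors in which at most one *exceptional* set has a negative coefficient. They show that the indispensable inequalities come from *indecomposable* minimal systems, those for which no outside coalition can act as an exceptional set. Indispensability is thus decided by adjoining one outside set at a time.

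We apply an analogous principle to signed sets (Lemma 2), although no theorem of [SK] is needed. For Theorems B and C we construct families that have no relation with any outside vector. For Theorem A we construct a basis such that every outside vector, up to sign, is the exceptional term of a relation that uses the whole basis. The main tool is Proposition 3, which realizes a prescribed set system by signed sums without creating any other ties.

## 2. From families of vectors to orders

Call a vector, or a linear form on $\mathbb R^n$, *ternary* if its coefficients lie in $\{-1,0,1\}$. We identify vectors with forms.

**Lemma 1.** *Let $C$ consist of one vector from each pair $\pm y$ of nonzero ternary vectors. Suppose that $C$ has no violation of length $3$. Then, after changing the signs of some coordinates, $C=C(\prec)$ for a comparative probability order $\prec$.*

*Proof.* Change signs so that $C$ contains the unit vectors, and put $X\prec Y$ if $\chi_Y-\chi_X\in C$. This is a tournament without directed triangles, hence a linear order. It is invariant under adding a disjoint set to both sides. Adding an element moves a set upwards, so $\emptyset$ is least. ∎

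**Lemma 2.**

**(a)** *Let $n\ge3$, and let $x_1,\dots,x_n$ be linearly independent ternary forms on $\mathbb R^n$. Suppose that at each nonzero point where all $x_i\ge0$, every nonzero ternary form that vanishes is one of the $\pm x_i$. Then $f(n)=n+1$.*

**(b)** *Let $V$ be a proper subspace of $\mathbb R^n$ whose nonzero ternary vectors are exactly $\pm x_1,\dots,\pm x_k$. Suppose that the linear dependencies among the $x_i$ are the multiples of one primitive integer vector $u$, with $\|u\|_1\ge4$. Then some almost representable order on $[n]$ has exactly one violation up to scaling. This violation has size $|\operatorname{supp}u|$ and least length $\|u\|_1$.*

*Proof.* (a) Let $y=\sum a_ix_i$ be a nonzero ternary form other than the $\pm x_i$. The set of nonzero points with all $x_i\ge0$ is convex, so $y$ has constant sign on it. Evaluating at the dual basis shows that the $a_i$ are all positive or all negative.

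Let $C$ consist of $-x_1,\dots,-x_n$ and all such $y$ with positive coefficients. Such $y$ exist because $3^n-1>2n$. The rational relation $y+\sum a_i(-x_i)=0$ gives a violation.

Conversely, every violation contains some such $y$, since the $x_i$ are independent. It must then contain every $-x_i$, so its size is at least $n+1$. Apply Lemma 1.

(b) Change the signs of the $x_i$ so that $u\ge0$. Choose a nonzero $v\in V^\perp$ that is orthogonal to no ternary vector outside $V$. Let $C$ consist of the $x_i$ and all ternary $y$ with $v\cdot y>0$.

Taking the scalar product with $v$ shows that a violation uses only the $x_i$. The violations are therefore given by the positive integer multiples of $u$. Apply Lemma 1. After the coordinate sign changes we have $v\ge0$, and its normalization almost represents the order. ∎

Part (b) is the standard tie-breaking argument of this subject; compare [F1, CS, M]. Part (a) reverses all the walls of a simplicial chamber, as in a mutation of an oriented matroid.

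## 3. Realizing set systems by ternary forms

### The construction

Fix $G\ge2$ and variables $d_1,\dots,d_G,\alpha,\beta$. For $J\subseteq[G]$ write $d(J)=\sum_{j\in J}d_j$. A *test* with set $J$ and threshold $\theta\in\{\alpha,\beta\}$ is one of the forms
$$\theta-d(J)\quad(\text{an }upper\text{ test}),\qquad d(J)-\theta\quad(\text{a }lower\text{ test}).$$
Fix tests $s_1,\dots,s_K$ with pairwise distinct sets $J_1,\dots,J_K$, where $s_1$ has threshold $\alpha$.

Put $n=G+2+K$ and call the coordinates of $\mathbb R^n$
$$w_1,\dots,w_G,\ A,\ B,\ c_1,\dots,c_K .$$
The word "ternary" always refers to these coordinates. With $w_0=0$ and $W=\sum_jw_j$, set
$$d_j=w_j-3w_{j-1},\qquad \alpha=A-W,\qquad\beta=B-2A-W,\qquad \xi_k=c_k-\sum_{l<k}c_l .$$
Then $(d,\alpha,\beta,\xi)$ is another coordinate system. We also write
$$\zeta_j=d_1+\dots+d_j=w_j-2\sum_{i<j}w_i .$$

For $J\subseteq[G]$, define $\sigma,\tau\in\{-1,0,1\}^G$ by the following table, noting that $G+1\notin J$.

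| $j\in J$ | $j+1\in J$ | $\sigma_j$ | $\tau_j$ |
|---|---|---|---|
| no | no | $1$ | $0$ |
| yes | no | $1$ | $-1$ |
| no | yes | $-1$ | $1$ |
| yes | yes | $0$ | $1$ |

Writing $[\,\cdot\,]$ for the indicator of a statement, we have $\sigma_j-\tau_j=1+[j\in J]-3[j+1\in J]$. Hence
$$(\sigma-\tau)\cdot w=W+d(J).$$
To a test with set $J$ and threshold $\theta$, attach the ternary forms
$$\begin{aligned}
P&=B+A+\tau\cdot w,&Q&=B+\sigma\cdot w&&\text{if }\theta=\alpha,\\
P&=B-A+\tau\cdot w,&Q&=A+\sigma\cdot w&&\text{if }\theta=\beta.
\end{aligned}$$
In both cases $P-Q=\theta-d(J)$.

For the $k$th test, put $(L_k,U_k)=(Q,P)$ if it is an upper test, and $(L_k,U_k)=(P,Q)$ if it is a lower test. Then
$$\xi_k-L_k\quad\text{and}\quad U_k-\xi_k\qquad\text{are ternary forms with sum }s_k. \tag{1}$$

### Gaps

For $\rho\in\{-1,0,1\}^G$, let $\operatorname{up}(\rho)=\zeta_j$, where $j$ is the least index with $\rho_j\ne1$. If there is no such index, let $\operatorname{up}(\rho)=\infty$. Put $\operatorname{down}(\rho)=\operatorname{up}(-\rho)$.

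Order $\{-1,0,1\}^G$ lexicographically, with the last coordinate most significant. Passing from $\rho$ to its successor changes $\rho\cdot w$ by $\operatorname{up}(\rho)$. Hence, at a point where all $\zeta_j\ge0$, every $\rho'\ne\rho$ satisfies
$$(\rho'-\rho)\cdot w\ge\operatorname{up}(\rho)\qquad\text{or}\qquad(\rho'-\rho)\cdot w\le-\operatorname{down}(\rho). \tag{2}$$

A test has four *gaps*, which can be read off the table:

- $\operatorname{up}(\sigma)=\zeta_j$ for the least $j\ge1$ with $j+1\in J$, and $\infty$ if there is none;
- $\operatorname{up}(\tau)=\zeta_j$ for the least $j\ge1$ with $j+1\notin J$;
- $\operatorname{down}(\sigma)=\zeta_2$ if $J\cap\{1,2\}=\{2\}$, and $\zeta_1$ otherwise;
- $\operatorname{down}(\tau)=\zeta_2$ if $J\cap\{1,2\}=\{1\}$, and $\zeta_1$ otherwise.

The *inner gaps* are the two that point into the interval $[L_k,U_k]$. For an upper test they are $\operatorname{up}(\sigma)$ and $\operatorname{down}(\tau)$. For a lower test they are $\operatorname{down}(\sigma)$ and $\operatorname{up}(\tau)$.

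**Proposition 3.** *Suppose that the following hold at a point of $\mathbb R^n$.*

1. *$\zeta_1>0$, and $\zeta_j\ge0$ for all $j$.*
2. *$\alpha,\beta\ge0$, $\alpha+\beta>0$ and $\sum_ks_k\le\alpha+\beta$. If some $J_k$ is empty, then $\alpha>0$.*
3. *For each $k$, the four gaps of the $k$th test are positive, and its inner gaps exceed $s_k$.*
4. *$L_k\le\xi_k\le U_k$ for each $k$.*

*Then every nonzero ternary form that vanishes at this point is one of $\pm(\xi_k-L_k)$, $\pm(U_k-\xi_k)$, $\pm\alpha$.*

*Proof.* By condition 1, all $w_j$ are positive and $w_j>\sum_{i<j}w_i$. So for ternary $\rho\neq0$, the sign of $\rho\cdot w$ is the sign of the last nonzero entry of $\rho$. We also have $|\rho\cdot w|\le W\le A$, $B>2A$, and
$$B-A-2W=\alpha+\beta>0. \tag{3}$$
Call a ternary form *short* if it involves only $w,A,B$, and call its $(A,B)$-part its *offset*. The non-negative offsets have values $0<A<B-A<B<B+A$.

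*Step 1: the only short forms that can take the value $\xi_k$ are $L_k$ and $U_k$.*

We have $\sigma\cdot w>0$, since $\sigma_G=1$. We have $\tau\cdot w>-W$, since $\tau$ has no two consecutive entries $-1$. We also have $\tau\cdot w<\alpha$. Indeed, if $J_k\ne\emptyset$ then the last nonzero entry of $\tau$ is $-1$, and if $J_k=\emptyset$ then $\tau=0$ and $\alpha>0$.

Suppose the threshold is $\alpha$. Then $P,Q>B$, so $\xi_k>B$. A short form with value $\xi_k$ has offset greater than $B-W\ge B-A$. Its offset is therefore $B$ or $B+A$.

Suppose the threshold is $\beta$. By (3),
$$W<Q\le A+W<B-W,\qquad W<B-A-W<P<B-A+\alpha=B-W .$$
So $W<\xi_k<B-W$, and a short form with value $\xi_k$ has offset $A$ or $B-A$.

In either case, a short form with value $\xi_k$ has the same offset as $L_k$ or as $U_k$. Suppose it has the offset of $L_k$. Let $\rho'$ be its coefficient vector on $w$, and let $\rho$ be that of $L_k$. Then $0\le(\rho'-\rho)\cdot w\le s_k$, so (2) and condition 3 force $\rho'=\rho$. The case of $U_k$ is symmetric.

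*Step 2: $\xi_1+\xi_k>A+B+W$ for $k\ge2$.*

By the table, $\varepsilon_k:=(\sigma+\tau)\cdot w\ge0$, with equality only if $J_k=\{G,G-2,G-4,\dots\}$. Since $J_1\ne J_k$, we have $\varepsilon_1+\varepsilon_k>0$.

Now $2\xi_k\ge2L_k=P+Q-s_k$. The sum $P+Q$ equals $2B+A+\varepsilon_k$ for threshold $\alpha$, and $B+\varepsilon_k$ for threshold $\beta$. The first test has threshold $\alpha$, and all tests are non-negative by condition 4. By condition 2 and (3),
$$2(\xi_1+\xi_k)>3B+A-s_1-s_k\ge3B+A-(\alpha+\beta)=2(A+B+W).$$

*Step 3: conclusion.*

Let $y$ be a nonzero ternary form that vanishes at the point. If $y$ is short, its offset is nonzero, and we may assume it is positive. The offset is then at least $A\ge W$. Vanishing forces $y=A-W=\alpha$.

Otherwise let $c_k$ be the last $c$-coordinate occurring in $y$. We may assume that its coefficient is $1$. Then
$$y=\xi_k+\sum_{l<k}m_lc_l-F,$$
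where $m_l\in\{0,1,2\}$ and $F$ is short. All $\xi_l$ are positive by Step 1, so $c_l\ge c_1=\xi_1>0$ for all $l$. If some $m_l\ne0$, the value of $y$ is at least $\xi_1+\xi_k-(A+B+W)$, which is positive by Step 2. Hence $y=\xi_k-F$, and Step 1 gives $F\in\{L_k,U_k\}$. ∎

### Odd and even completions

We apply the construction to systems of $G+2$ forms in variables $d_1,\dots,d_G,\lambda,\mu$. One form is $\lambda$ itself. The other $G+1$ are tests with distinct nonempty sets, and both thresholds $\lambda$ and $\mu$ occur among them.

- **Odd completion.** Put $(\alpha,\beta)=(\lambda,\mu)$ and use the $G+1$ tests. Then $n=2G+3$. Let $x_1,\dots,x_n$ be the forms (1) together with the ternary form $\lambda=A-W$.
- **Even completion.** Put $(\alpha,\beta)=(\mu,\lambda)$ and treat $\lambda$ as one more upper test, with empty set. Then $n=2G+4$. Let $x_1,\dots,x_n$ be the forms (1).

In both cases a test with threshold $\alpha$ is listed first. We use two facts.

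**(F1)** *Linear dependencies among the $x_i$ correspond exactly to those among the original $G+2$ forms.* The coordinate $\xi_k$ occurs only in the two forms (1). In a dependency they must have the same coefficient, which is then the coefficient of $s_k$.

**(F2)** *Suppose that at some point all $x_i\ge0$, conditions 1 and 3 hold, $\mu>0$, and the tests sum to at most $\mu$. Then every nonzero ternary form that vanishes there is one of the $\pm x_i$.* Conditions 2 and 4 hold at such a point, so Proposition 3 applies. The form $\alpha$ is one of the $x_i$ in the odd case, and has the nonzero value $\mu$ in the even case.

## 4. Proofs of Theorems A and B

### Proof of Theorem B

Let $G\ge2$ and $I=\{2,\dots,G\}$. Take the forms
$$\lambda,\qquad d_i-\lambda\ \ (i\in I),\qquad d_1-\mu,\qquad \mu-d_1-d(I).$$
Up to scaling they have exactly one linear dependency. Its coefficient is $G-1$ on the first form and $1$ on all the others. By (F1), the forms $x_1,\dots,x_n$ of either completion have exactly one dependency, and it involves all $n$ of them.

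Consider the point $v$ given by $d_1=\mu=1$, $\lambda=0$, $d_i=0$ for $i\in I$, and $\xi_k=L_k=U_k$. All tests and all $x_i$ vanish at $v$, and every $\zeta_j$ equals $1$. By (F2), the nonzero ternary vectors in $v^\perp$ are exactly the $\pm x_i$.

Lemma 2(b) gives $g(n)\ge n$. The values $n=2G+3$ and $n=2G+4$ cover all $n\ge7$. ∎

For $n=7$ the point is $v=(1,3,4,13,15,23,45)$.

### Proof of Theorem A

Let $G=r+4$ and $I=\{3,\dots,G-2\}$, so that $|I|=r$. We use the odd completion for $r\ge0$, which gives $n=2r+11$, and the even completion for $r\ge1$, which gives $n=2r+12$.

Take the following $G+2$ forms. The inner gaps come from the list preceding Proposition 3.

| Form | Type | Inner gaps |
|---|---|---|
| $\lambda$ | upper (a test only in the even case) | $\infty,\ \zeta_1$ |
| $z_i=d_i-\lambda\ \ (i\in I)$ | lower | $\zeta_1,\ \zeta_1$ |
| $a=d_1-\mu$ | lower | $\zeta_1,\ \zeta_1$ |
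| $b=\mu-d_2-d(I)$ | upper | $\zeta_1,\ \zeta_1$ |
| $p_1=d_2+d_{G-1}-\lambda$ | lower | $\zeta_2,\ \zeta_2$ if $r\ge1$; $\ \zeta_2,\ \zeta_{G-1}$ if $r=0$ |
| $p_2=d_2+d_G-\lambda$ | lower | $\zeta_2,\ \zeta_2$ |
| $p_3=\lambda-d_1-d_{G-1}-d_G$ | upper | $\zeta_{G-2},\ \zeta_2$ |

Direct addition gives the identities
$$\begin{aligned}
d(I)&=r\lambda+\sum_{i\in I}z_i,\\
d_2&=\lambda+d(I)+a+b+p_1+p_2+p_3,\\
d_1&=d_2+d(I)+a+b.
\end{aligned}\tag{4}$$

Consider a point at which all $x_i\ge0$. Every form in the table is non-negative there, and by (4) their sum is at most $d_2$.

Suppose first that $d_2=0$. Then all these forms vanish, and hence so do $\lambda$, $\mu$ and all $d_j$. It follows that $w=0$ and $A=B=0$. Since $L_k\le\xi_k\le U_k$, all $\xi_k$ vanish too, and the point is the origin. In particular, if all $x_i$ vanish at a point, then $d_2=0$ by (4) and the point is the origin. So the $x_i$ are linearly independent.

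Now suppose that the point is nonzero, so that $d_2>0$. We check the hypotheses of (F2). We have $\mu=d_2+d(I)+b\ge d_2$, so $\mu$ is positive and at least the sum of the tests. Since $d_i\ge0$ for $i\in I$, we also have the following.

- $\zeta_1=d_2+d(I)+a+b$ is positive and exceeds $a$, $b$ and every $z_i$. It also exceeds $\lambda$ when $r\ge1$.
- For $2\le j\le G-2$, we have $\zeta_j\ge d_1+d_2\ge2d_2$, which exceeds every form in the table.
- $\zeta_{G-1}=d_1+d(I)+\lambda+p_1>p_1$.
- $\zeta_G=d_2+d(I)+\lambda-p_3\ge0$.

Thus condition 1 holds, and every test is smaller than its inner gaps. Moreover, $\zeta_1,\dots,\zeta_{G-1}$ are positive. The form $\zeta_G$ occurs as a gap only for a set containing $\{2,\dots,G\}$, and none of our sets does. So condition 3 holds.

By (F2), the forms $x_1,\dots,x_n$ satisfy the hypothesis of Lemma 2(a). Hence $f(n)=n+1$. ∎

**Example ($n=11$).** The eleven forms are $A-w_1-w_2-w_3-w_4$ together with $\xi_k-L_k$ and $U_k-\xi_k$ for $1\le k\le5$, where $\xi_k=c_k-\sum_{l<k}c_l$ and:

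| $k$ | $L_k$ | $U_k$ |
|---|---|---|
| 1 | $B+A+w_1+w_2-w_3$ | $B-w_1+w_3+w_4$ |
| 2 | $B+A+w_1-w_2+w_3-w_4$ | $B-w_1+w_2-w_3+w_4$ |
| 3 | $B+w_1-w_2+w_4$ | $B+A-w_1+w_2+w_3-w_4$ |
| 4 | $B-A-w_1$ | $A+w_1+w_2+w_3+w_4$ |
| 5 | $A-w_1+w_2+w_3+w_4$ | $B-A+w_1-w_2$ |

Order the subsets by any weights that make these eleven forms positive. Then reverse the eleven corresponding comparisons, together with their unions with disjoint sets. The result is a non-representable order in which any eleven comparisons are consistent.

## 5. Proof of Theorem C

The notation of this section is independent of Sections 3 and 4.

The upper bounds for $t$ and $t^*$ were quoted in the introduction. For $h$, a violation with minimal support has at most $n+1$ terms. By Cramer's rule its coefficients can be taken to be absolute values of minors, of order at most $n$, of a ternary matrix. Hadamard's inequality then gives $h(n)\le(n+1)n^{n/2}$.

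For the lower bounds we use the following result.

**Theorem (Alon and Vũ [AV]).** *The largest absolute value $R=R(D)$ of an entry of the inverse of an invertible $D\times D$ zero-one matrix satisfies $R=D^{(1/2+o(1))D}$.*

Fix such a matrix $M$, with rows and columns permuted so that $|(M^{-1})_{11}|=R$. Let $p_1,\dots,p_{D+2}\in\{0,1\}^D$ list the first column of $M$, the unit vector $e_1$, the other columns of $M$, and $0$, in this order. The columns of $M$ together with $0$ form an affine basis. So the affine dependencies among the $p_i$ are the multiples of one vector $\kappa$, with
$$|\kappa_1|=R,\qquad\kappa_2=-1 .$$

We link many copies of this configuration so that their coefficient ratios multiply. A comparatively small number of shared coordinates will exclude all outside points.

### 5.1. An isolated configuration with large coefficients

Fix $\ell\ge2$ and put
$$H=\{2^\ell+1,\dots,2^{\ell+1}-1\},\qquad b=|H|=2^\ell-1,\qquad \mathcal J=H\cup\{0,1,2,4,\dots,2^\ell\}.$$
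Let $\mathcal F$ consist of $\mathcal J$ and the $2(\ell+1)$ subsets of $\mathcal J$ obtained by fixing the value of one binary digit. In particular, $\mathcal F$ contains the sets $F_0$ and $F_1$ of even and odd elements.

For $\epsilon\in\{0,1\}$, let $\Pi_\epsilon$ be the partition of $\mathcal J$ into the pairs $\{k,k+1\}\subseteq H$ with $k\in F_\epsilon$ and one class containing all remaining elements. Put
$$\eta_\epsilon(j,i)=[j\in F_\epsilon][i=1]+[j\in F_{1-\epsilon}][i=2].$$

For $j\in\mathcal J$ and $1\le i\le D+2$, define a zero-one vector $P(j,i)$ with coordinates
$$\begin{aligned}
\gamma_k&=[j=k]&&(k\in\mathcal J),\\
c_{F,m}&=[j\in F][i=m]&&(F\in\mathcal F,\ 1\le m\le D+2),\\
z_{\epsilon,\pi}&=[j\in\pi]\,\eta_\epsilon(j,i)&&(\epsilon\in\{0,1\},\ \pi\in\Pi_\epsilon),\\
z'_{\epsilon,\pi}&=[j\in\pi]\,(1-\eta_\epsilon(j,i))&&(\epsilon\in\{0,1\},\ \pi\in\Pi_\epsilon),\\
y_k&=[j=k]\,p_i\in\{0,1\}^D&&(k\in\mathcal J).
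\end{aligned}$$
Let $V$ be the linear span of these vectors, and let $\nu=\sum_k\gamma_k$. The following equations hold for each $P(j,i)$, and hence on $V$:
$$\sum_mc_{F,m}=\sum_{k\in F}\gamma_k,\qquad c_{F,m}+c_{\mathcal J\setminus F,m}=c_{\mathcal J,m}\ \ (\text{the latter for }F\ne\mathcal J), \tag{5}$$
$$\sum_{k\in F}y_k=\sum_mc_{F,m}\,p_m, \tag{6}$$
$$z_{\epsilon,\pi}+z'_{\epsilon,\pi}=\sum_{k\in\pi}\gamma_k,\qquad\sum_{\pi\in\Pi_\epsilon}z_{\epsilon,\pi}=c_{F_\epsilon,1}+c_{F_{1-\epsilon},2}. \tag{7}$$

**Lemma 4.** *The zero-one points of $V$ with $\nu=1$ are exactly the $P(j,i)$. Their linear dependencies are the multiples of one primitive integer vector $u$, and $\|u\|_\infty\ge R^b$.*

*Proof.* Take a zero-one point of $V$ with $\nu=1$. Exactly one $\gamma_j$ equals $1$. By (5), exactly one $c_{\mathcal J,i}$ equals $1$, and $c_{F,m}=[j\in F][i=m]$ for all $F$ and $m$.

For $k\ne j$, some $F\in\mathcal F$ contains $k$ but not $j$, so (6) gives $y_k=0$. Equation (6) with $F=\mathcal J$ then gives $y_j=p_i$. By (7), the coordinates $z$ and $z'$ vanish on classes not containing $j$, and have the prescribed values on the class containing $j$. So the point is $P(j,i)$.

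Now consider the equation $\sum u(j,i)P(j,i)=0$. In the coordinates $\gamma$ and $y$, it says that $u(j,\cdot)=\rho_j\kappa$ for some scalars $\rho_j$. In the $z$-coordinates of the pairs and in the $c$-coordinates, it says that
$$\rho_{k+1}=\kappa_1\rho_k\quad(k,k+1\in H),\qquad\sum_{j\in F}\rho_j=0\quad(F\in\mathcal F).$$
By (7), the remaining coordinates impose no further conditions.

The first set of equations determines $\rho$ on $H$ from one free parameter. The second set then has a unique solution in the remaining unknowns: the binary digits determine $\rho_1,\rho_2,\rho_4,\dots,\rho_{2^\ell}$, and $F=\mathcal J$ determines $\rho_0$. Thus the space of dependencies is one-dimensional, and it is rational. Its primitive integer generator satisfies $u(\min H,2)\ne0$ and
$$|u(\max H,1)|=R^b\,|u(\min H,2)|\ge R^b.\qquad ∎$$

**Lemma 5.** *There is an injective linear map $\Phi:V\to\mathbb R^N$, with $N=(b+5\ell+9)D+O_\ell(1)$, whose image is a proper subspace with nonzero ternary vectors exactly $\pm\Phi(P(j,i))$.*

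*Proof.* Let $(v_k)_{k\in\mathcal J}$ enumerate the vectors $e_{m+1}-e_1-\dots-e_m$ for $1\le m\le|\mathcal J|$. They form a basis of the hyperplane orthogonal to $(1,1,2,4,\dots)$. Each of these weights after the first is the sum of all earlier ones. Looking at the last nonzero coordinate, we see that the only nonzero ternary vectors in this hyperplane are the $\pm v_k$.

Let $\Phi$ output the following:

- the number $\nu$;
- both $x$ and $\nu-2x$, for each coordinate $x$ of type $\gamma$, $c$, $z$ or $z'$;
- the vector $\sum_ky_k(a)\,v_k$, for each $a\in[D]$.

This map is injective, has the stated number of coordinates, and is not surjective. Each $\Phi(P(j,i))$ is ternary.

Conversely, let $P\in V$ have ternary image. After changing sign we may assume that $\nu\in\{0,1\}$. Since $x$ and $\nu-2x$ both lie in $\{-1,0,1\}$, each such coordinate $x$ lies in $\{0,\nu\}$.

For each $a$, the vector $(y_k(a))_{k\in\mathcal J}$ is zero or a signed unit vector. By (6) with $F=\mathcal J$, its sum is zero if $\nu=0$ and non-negative if $\nu=1$. So either $P=0$, or $P$ is a zero-one point with $\nu=1$. Lemma 4 finishes the proof. ∎

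Given $n$, choose $D=n/(b+5\ell+9)-O_\ell(1)$ so that both configurations fit in $\mathbb R^n$, and pad them with zero coordinates. For fixed $\ell$ and $n\to\infty$,
$$R^b=n^{\left(\frac{b}{2(b+5\ell+9)}+o(1)\right)n}.$$
The fraction tends to $1/2$ as $\ell\to\infty$. For $h$ and $t$ it therefore suffices to prove the lower bound $R^b$.

### 5.2. The lower bound for $h(n)$

Lemma 2(b), applied to $\Phi(V)$, gives $h(n)\ge\|u\|_1\ge R^b$.

### 5.3. The lower bound for $t(n)$

We break ties on a hyperplane, as in [TZ2, GS]. By Lemma 4, the set $Z=\{P(j,i)\}$ consists of all the zero-one points of an affine subspace. Choose an affine function $\varphi$ whose zero set in the cube is exactly $Z$.

Distinct points of $Z$ differ in at least two coordinates, so every variable has a nonzero coefficient in $\varphi$. Replace $x$ by $1-x$ in each coordinate with a negative coefficient. This preserves affine dependencies and makes $\varphi$ strictly increasing. The affine dependencies of $Z$ are the multiples of $u$, because $\nu=1$ on the original points.

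Declare a coalition winning if $\varphi>0$ there, or if it is a point of $Z$ with a positive coefficient in $u$. This defines a simple game, and $u$ supplies a certificate for it.

Every certificate satisfies $\sum\varphi(X_i)=\sum\varphi(Y_i)$, with $\varphi(X_i)\ge0\ge\varphi(Y_i)$. So all its coalitions lie in $Z$. Its signed multiplicities then form a nonzero integer multiple of $u$, and its length is at least $\|u\|_\infty$. Hence $t(n)\ge R^b$.

### 5.4. The lower bound for $t^*(n)$

Here take $D=n-4$, with $n$ large enough that $R>1$. The function $\varphi(x)=(M^{-1}x)_1$ has a coefficient of absolute value $R$. It takes values in $\{0,1\}$ at $D+1$ affinely independent cube points, namely $0$ and the columns of $M$. After complementing coordinates, we may assume that $\varphi$ is a non-decreasing affine function with these properties. Then $\varphi([D])-\varphi(\emptyset)\ge R$.

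Add four players $E_0=\{1',2',3',4'\}$. For $S\subseteq[D]$ and $E\subseteq E_0$, declare $S\cup E$ winning if either

- $\varphi(S)>1$, or
- $0\le\varphi(S)\le1$ and $E$ contains $\{1',2'\}$ or $\{3',4'\}$.

This is a simple game. Suppose that it has rough weights $v$ and quota $q$.

Let $S$ be one of the $D+1$ distinguished points. Adding $\{1',2'\}$ or $\{3',4'\}$ to $S$ gives a winning coalition, while adding $\{1',3'\}$ or $\{2',4'\}$ gives a losing one. Hence $2v(S)+v(E_0)=2q$. By affine independence, $v$ vanishes on $[D]$, and so $v(E_0)=2q\ge0$.

Since $R>1$, some $S$ has $\varphi(S)>1$ or $\varphi(S)<0$. In the first case $S$ wins, so $q\le0$. In the second case $S\cup E_0$ loses, so $2q\le q$. Either way $q=0$ and $v=0$, a contradiction. Thus the game is not roughly weighted.

Extend $\varphi$ by ignoring the four new players. A potent certificate of length $k$ gives
$$0=\sum_{i=1}^k\bigl(\varphi(X_i)-\varphi(Y_i)\bigr)\ge R-(k-1).$$
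Therefore $t^*(n)\ge R(n-4)=n^{(1/2+o(1))n}$. This completes the proof of Theorem C. ∎
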